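# Universal twisted modules: a closed formula, and existence without $C_2$-cofiniteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang constructed universal lower-bounded $g$-twisted modules $\widehat M^{[g]}_B$ for a grading-restricted vertex superalgebra $V$ by generators and relations. We give a closed formula for these modules, valid for automorphisms of any order and without grading restriction. We then determine exactly when they are nonzero, for finitely strongly generated vertex operator superalgebras without negative weights and automorphisms with eigenvalues of modulus one. In particular, every finite-order automorphism of a simple algebra of this kind has a nonzero twisted module. We also show that a published unconditional existence statement is false.

## 1. Introduction

### Previous results

Let $V$ be a grading-restricted vertex superalgebra with an automorphism $g$. Huang [H1, Theorems 5.1 and 5.2] attaches to a graded space $M$ and a real number $B$ a universal lower-bounded generalized $g$-twisted module $\widehat M^{[g]}_B$. It is presented by generators and relations, using chosen generating fields and auxiliary twist fields. Two questions remain.

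*What are its weight spaces?* Spanning sets are given in [H2]. For vertex operator algebras and $g$ of finite order, Dong and Jiang [DJ] built Verma-type modules from quotients of $V$. Their relations were simplified by Li [L] for $g=1$, and by Yiyi Zhu [ZY] and Xu and Han [XH] for all finite orders. For general $g$, Huang and Yang [HY] constructed the Zhu algebra, which describes the bottom level.

*Is it nonzero?* The existence of twisted modules has been a conjecture since the 1990s. Dong, Li and Mason [DLM2, Theorem 9.1] proved it for $V$ simple and $C_2$-cofinite and $g$ of finite order. Dong and Zhao [DZ, Theorem 7.2] proved the super analogue.

In [H2] it is asserted that $\widehat M^{[g]}_B\ne0$ for every grading-restricted $V$, every $g$ and every $M\neq0$. **This assertion is false.** If $U$ is a vertex operator algebra and $g$ exchanges the summands of $U\oplus U$, then every $g$-twisted module is zero (§6.1). Since [H2] makes no hypothesis that excludes this example, it cannot be relied on for simple $V$ either. To my knowledge, the best valid general existence theorems are those of [DLM2, DZ].

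### New results

Let $V=\bigoplus_{n\in\frac12\mathbb Z}V_n$ be a graded vertex superalgebra over $\mathbb C$, with grading operator $H$ and translation operator $D$. No finiteness is assumed. Let $g$ be a locally finite automorphism preserving the grading. Its unipotent part is $e^{2\pi\mathrm iN}$, where $N$ is a locally nilpotent derivation.

Put $\gamma=e^{2\pi\mathrm iH}g^{-1}$. For $\mu\in\mathbb C$, let $V^\mu$ be the generalized eigenspace of $\gamma$ with eigenvalue $e^{2\pi\mathrm i\mu}$. This is a $\mathbb C/\mathbb Z$-grading of $V$, and $\gamma=e^{2\pi\mathrm i(\mu-N)}$ on $V^\mu$.

Given real $r,s\ge0$, define $\mu_\pm\in\mu+\mathbb Z$ by
$$r-1<\Re\mu_+\le r,\qquad -s\le\Re\mu_-<1-s.$$
For $a\in V^\mu$, $b\in V$ and $j\in\mathbb Z$, put
$$a\circ_jb=\operatorname{Res}_x\,x^{-j-1}(1+x)^{-\mu_-}\,Y\big((1+x)^{H+N}a,x\big)b .$$
Let $O_{r,s}$ be the span of all $a\circ_jb$ with $j>\mu_+-\mu_-$, and let $O=O_{0,0}$. For $\nu\in\mathbb C$ with $s+\Re\nu\ge0$, put
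$$P_s(\nu)=V\big/\big(O_{s+\Re\nu,\,s}+(D+H+N-\nu)V\big).$$
Put $P_s(\nu)=0$ for all other $\nu$. The class of $v$ in $P_s(\nu)$ is written $[v]_\nu$.

Let $M$ be a superspace with commuting, even, locally finite operators $L_M(0)$ and $g$, with $g$ invertible. Assume that the generalized eigenspaces $M_{[h]}$ of $L_M(0)$ vanish for $\Re h<B$.

**Theorem A.**

1. *The space*
$$\mathcal M=\mathbb C[T]\otimes\bigoplus_{\Re h\ge B}\ \bigoplus_{\nu\in\mathbb C}P_{\Re h-B}(\nu)\otimes M_{[h]},$$
*with the explicit action (4)–(6) below, is a lower-bounded generalized $g$-twisted module with bound $B$. Put $\iota(w)=1\otimes[\mathbf 1]_0\otimes w$. For every such module $W$ with bound $B$, and every even map $f:M\to W$ commuting with $g$ and $L(0)$, there is a unique module map $\tilde f:\mathcal M\to W$ with $\tilde f\iota=f$. In particular, $\mathcal M\cong\widehat M^{[g]}_B$ when $V$ is grading-restricted.*

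2. *If $\mathbf 1\notin O$, the map $\mathbb C[T]\otimes M\to\mathcal M$, $T^k\otimes w\mapsto L(-1)^k\iota(w)$, is injective for all $M$ and $B$. If $\mathbf 1\in O$, every lower-bounded generalized $g$-twisted module is zero.*

In a vertex operator superalgebra, each $V_n$ is finite-dimensional of parity $2n$, and automorphisms fix the conformal vector. We call $V$ *finitely strongly generated* if it is spanned by the vectors $a^{j_1}_{(-n_1)}\cdots a^{j_l}_{(-n_l)}\mathbf 1$, with all $n_k\ge1$ and the $a^j$ in a fixed finite set.

**Theorem B.** *Let $V=\bigoplus_{n\ge0}V_n$ be a finitely strongly generated vertex operator superalgebra. Let $g$ be an automorphism whose eigenvalues have modulus one; it need not be semisimple or of finite order. The following are equivalent.*

- *(a) There is a nonzero lower-bounded generalized $g$-twisted module.*
- *(b) The map $\mathbb C[T]\otimes M\to\widehat M^{[g]}_B$ is injective for all $M$ and $B$.*
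- *(c) $\mathbf 1\notin O$.*
- *(d) $g$ fixes a primitive idempotent of the commutative algebra $(V_0,\ a_{(-1)}b)$.*

*In particular, these conditions hold if $V$ is simple or if $V_0=\mathbb C\mathbf 1\neq0$.*

**Corollary.** *Let $V$ be a simple, finitely strongly generated vertex operator algebra without negative weights, and let $g$ have finite order. Then the twisted Zhu algebra $A_g(V)$ is nonzero, and $V$ has an irreducible admissible $g$-twisted module.*

Indeed, the defining relations of $A_g(V)$ in [DLM1] lie in $O$. By [DLM1], simple $A_g(V)$-modules correspond to irreducible admissible twisted modules.

The proof of Theorem A adapts Li's method of regular representations [L]. The proof of Theorem B starts, as in [DLM2], from the trace of $g$ on $V$. There, $C_2$-cofiniteness provides differential equations and modular invariance, which are not available here. Instead we prove polynomial energy bounds. We then show that $\mathbf 1\in O$ would make the trace decay faster than a nonzero holomorphic function of its growth can.

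## 2. Twisted modules in the cylinder coordinate

From now on, *module with bound $B$* means a lower-bounded generalized $g$-twisted module as used in [H1]. It is a superspace $W=\bigoplus_{\Re h\ge B}W_{[h]}$ with even operators $L_W(0),L_W(-1),g$ and an even map $Y_W:V\otimes W\to W\{x\}[\log x]$, subject to the following conditions.

- The $W_{[h]}$ are the generalized eigenspaces of $L_W(0)$, and $[L_W(0),L_W(-1)]=L_W(-1)$. The operator $g$ is invertible and locally finite, and commutes with $L_W(0)$ and $L_W(-1)$.
- We have $Y_W(\mathbf 1,x)=1$, $\ gY_W(v,x)g^{-1}=Y_W(gv,x)$, and
$$[L_W(0),Y_W(v,x)]=x\partial_xY_W(v,x)+Y_W(Hv,x),$$
$$[L_W(-1),Y_W(v,x)]=\partial_xY_W(v,x)=Y_W(Dv,x).$$
- *Equivariance:* $Y_W(gv,e^{2\pi\mathrm i}x)=Y_W(v,x)$.
- *Duality:* corresponding matrix coefficients of $Y_W(a,x_1)Y_W(b,x_2)$, $\pm Y_W(b,x_2)Y_W(a,x_1)$ and $Y_W(Y(a,x_1-x_2)b,x_2)$ are the expansions, in the usual three regions, of one function $p/(x_1-x_2)^k$. Here $p$ is a polynomial in complex powers and logarithms of $x_1,x_2$, and $\pm$ is the Koszul sign.

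Modifying a construction of Zhu [Z], put
$$Y^\sharp(a,z)=Y(e^{z(H+N)}a,e^z-1),\qquad D^\sharp=D+H+N .$$
Then $(V,Y^\sharp,\mathbf 1,D^\sharp)$ is a vertex superalgebra graded by the $V^\mu$. The vacuum axioms are clear. Locality holds because $e^{z_1}-e^{z_2}$ is $z_1-z_2$ times a unit. Translation covariance follows from
$$[D^\sharp,Y(u,x)]=(1+x)\partial_xY(u,x)+Y((H+N)u,x).$$

For a module $W$, put $X(v,z)=Y_W(e^{z(H+N)}v,e^z)$, with $\log x=z$. This substitution is invertible, so we can restate the axioms in terms of $X$.

Equivariance says that $X(v,z+2\pi\mathrm i)=e^{2\pi\mathrm i\mu}X(v,z)$ for $v\in V^\mu$. Equivalently,
$$X(v,z)=\sum_{\nu\in\mu+\mathbb Z}v(\nu)e^{\nu z}.\tag{1}$$
We set $v(\nu)=0$ for $\nu\notin\mu+\mathbb Z$. The $L(0)$-commutator formula and the $D$-derivative formula become
$$[L_W(0),v(\nu)]=((\nu-N)v)(\nu),\qquad (D^\sharp v)(\nu)=\nu\,v(\nu).\tag{2}$$
In particular $v(\nu)W_{[h]}\subset W_{[h+\nu]}$.

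Duality says that corresponding matrix coefficients of
$$X(a,z_1)X(b,z_2),\qquad \pm X(b,z_2)X(a,z_1),\qquad X(Y^\sharp(a,z_1-z_2)b,z_2)$$
are expansions of one function $G/(e^{z_1}-e^{z_2})^k$, with $G$ a finite linear combination of exponentials. The expansions are taken for $\Re z_1>\Re z_2$, for $\Re z_2>\Re z_1$, and in powers of $z_1-z_2$, respectively.

## 3. Proof of Theorem A

Let $\mathcal F^\mu_{r,s}$ be the space of functions $e^{\mu z}Q(e^z)$, with $Q\in\mathbb C[y^{\pm1},(y-1)^{-1}]$, such that

- the expansion at $\Re z\to+\infty$ has only exponents of real part $\le r$;
- the expansion at $\Re z\to-\infty$ has only exponents of real part $\ge-s$.

It has the basis $e^{\mu_-z}(e^z-1)^j$, $j\le\mu_+-\mu_-$. For $a\in V^\mu$ we have
$$Y^\sharp(a,z)b=\sum_j(a\circ_jb)\,e^{\mu_-z}(e^z-1)^j .$$
Identify functions with their Laurent series at $0$. Then for any linear functional $\lambda$ on $V$,
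$$\lambda(O_{r,s})=0\iff \lambda(Y^\sharp(a,z)b)\in\mathcal F^\mu_{r,s}\ \text{ for all }\mu,\ a\in V^\mu,\ b\in V.\tag{3}$$

In Steps 1–3, fix $s\ge0$ and $\nu$ with $r=s+\Re\nu\ge0$, and let $\lambda\in P_s(\nu)^*$. Since $\lambda(Y^\sharp(a,z)\mathbf 1)=e^{\nu z}\lambda(a)$, condition (3) shows that $P_s(\nu)$ is spanned by the image of $V^\nu$.

### Step 1. Correlation functions

Let $a_i\in V^{\mu_i}$, $1\le i\le n$, have definite parity. By locality, for large $k$ the series
$$G=\prod_{i<j}(e^{z_i}-e^{z_j})^k\ \lambda\big(Y^\sharp(a_1,z_1)\cdots Y^\sharp(a_n,z_n)\mathbf 1\big)$$
lies in $\mathbb C[[z_1,\dots,z_n]]$. Reordering the operators changes it only by a Koszul sign.

Put $Y^\sharp(a_i,z_i)$ first. By (3), the coefficient in $G$ of any monomial in the other variables lies in $\sum_{l=0}^{k(n-1)}e^{lz_i}\mathcal F^{\mu_i}_{r,s}$. It is also regular at $z_i=0$. So it lies in the finite-dimensional space
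$$E_i=\operatorname{span}\{e^{\mu z_i}:\ \mu\in\mu_i+\mathbb Z,\ -s\le\Re\mu\le r+k(n-1)\}.$$
This holds for every $i$, so $G\in E_1\otimes\dots\otimes E_n$. Define the meromorphic function
$$\Phi(a_1,z_1;\dots;a_n,z_n)=G\Big/\prod_{i<j}(e^{z_i}-e^{z_j})^k .$$
Then $\Phi(a,z;b,0)=\lambda(Y^\sharp(a,z)b)$. Locality, translation covariance and associativity in $(V,Y^\sharp)$ give the following properties (see [FB, §4.5]).

- (i) $\Phi$ is supersymmetric in the pairs $(a_i,z_i)$.
- (ii) Translating all the $z_i$ by $u$ multiplies $\Phi$ by $e^{\nu u}$.
- (iii) The Laurent expansion of $\Phi(\dots;a,z;b,z';\dots)$ in $z-z'$ is $\Phi(\dots;Y^\sharp(a,z-z')b,z';\dots)$.

### Step 2. The action

For $\mu\in\mathbb C$ and $a\in V^\mu$, put $m=\mu-\mu_-$. Define $a(\mu):P_s(\nu-\mu)\to P_s(\nu)$ by
$$a(\mu)[b]_{\nu-\mu}=\sum_{l=0}^{\mu_+-\mu}(-1)^l\binom{m+l}{l}\,[a\circ_{m+l}b]_\nu .\tag{4}$$
We check that this is well defined.

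Let $\lambda'(b)$ be the value of $\lambda$ on the right side of (4). By the binomial theorem, $\lambda'(b)$ is the coefficient of $e^{\mu z_1}$ in the expansion of $\Phi(a,z_1;b,0)$ at $\Re z_1\to+\infty$. If $\Re\mu>r$, then $\lambda'=0$. Otherwise we must show that $\lambda'\in P_s(\nu-\mu)^*$.

Taking this coefficient is an integration over a vertical segment of length $2\pi$. It therefore commutes with Laurent expansions in the other variables.

By (ii), the coefficient of $e^{\mu z_1}$ in $\Phi(a,z_1;b,z)$ is $e^{(\nu-\mu)z}\lambda'(b)$. Differentiating in $z$ gives $\lambda'(D^\sharp b)=(\nu-\mu)\lambda'(b)$.

Now let $b\in V^{\mu'}$ and $c\in V$. By (iii), $\lambda'(Y^\sharp(b,z)c)$ is the Laurent series of the coefficient $\Psi(z)$ of $e^{\mu z_1}$ in $\Phi(a,z_1;b,z;c,0)$. The expansion of $(e^{z_1}-e^z)^{-k}$ used here contains only nonnegative powers of $e^z$. So by Step 1, $\Psi$ has the form $e^{\mu'z}Q(e^z)$, and its exponents at $-\infty$ have real part $\ge-s$.

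To control $\Psi$ at $+\infty$, expand for $\Re z>0$ and $\Re(z+u)>0$:
$$\Phi(a,z+u;b,z;c,0)=\sum_\rho e^{\rho z}\phi_\rho(u).$$
Each $\phi_\rho$ is a finite combination of exponentials divided by $(e^u-1)^k$. By (iii) and (3), every Laurent coefficient in $u$ of the left side lies in $\mathcal F^{\mu+\mu'}_{r,s}$. Hence $\phi_\rho=0$ for $\Re\rho>r$.

Let $c_{\rho,\mu}$ be the coefficient of $e^{\mu u}$ in $\phi_\rho$ at $+\infty$. Then $\Psi(z)=\sum_\rho c_{\rho,\mu}e^{(\rho-\mu)z}$ for $\Re z>0$. Thus $\Psi\in\mathcal F^{\mu'}_{r-\Re\mu,\,s}$, and (3) gives $\lambda'\in P_s(\nu-\mu)^*$.

### Step 3. The axioms

Define $X$ on $P_s=\bigoplus_\nu P_s(\nu)$ by (1) and (4). Step 2 shows that
$$\lambda\big(a(\mu)\,b(\rho-\mu)\,[c]_{\nu-\rho}\big)=c_{\rho,\mu}.$$
So $\langle\lambda,X(a,z_1)X(b,z_2)[c]_{\nu-\rho}\rangle$ is the expansion of $e^{\rho z_2}\phi_\rho(z_1-z_2)$ for $\Re z_1>\Re z_2$.

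This function is the component of total exponent $\rho$ in the expansion of $\Phi(a,z_1;b,z_2;c,0)$ for $\Re z_1,\Re z_2>0$. By (i), it also represents the reversed product. By (iii), it represents the iterate. This proves duality.

The description of $\lambda'$ as a coefficient also gives
$$X(\mathbf 1,z)=1,\qquad (D^\sharp a)(\mu)=\mu\,a(\mu),\qquad a(\nu)[\mathbf 1]_0=[a]_\nu .$$
The operators $g$ and $N$ preserve the relations defining $P_s(\nu)$. By (4), $g\,a(\mu)g^{-1}=(ga)(\mu)$ and $[N,a(\mu)]=(Na)(\mu)$.

Let $V$ act on $P=\bigoplus_hP_{\Re h-B}\otimes M_{[h]}$ through the first factor, and call the resulting vertex operator map $Y_P$. On $P_{\Re h-B}(\nu)\otimes M_{[h]}$ put
$$g=g\otimes g,\qquad L_P(0)=(\nu-N)\otimes1+1\otimes L_M(0).\tag{5}$$
Then (2) holds. This summand has weight $h+\nu$, and it vanishes unless $\Re(h+\nu)\ge B$. So $P$ satisfies every axiom that does not involve $L_W(-1)$.

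On $\mathcal M=\mathbb C[T]\otimes P$, let $g$ act on $P$ and put
$$L(-1)=T,\qquad L(0)=T\partial_T+L_P(0),\qquad Y_{\mathcal M}(v,x)\,e^{yT}p=e^{yT}e^{-y\partial_x}Y_P(v,x)p,\tag{6}$$
where $y$ is a formal variable and $p\in P$.

Differentiating in $y$ gives the $L(-1)$-commutator formula. The $L(0)$-commutator formula follows from
$$[L_P(0),\partial_x^jY_P(v,x)]=(x\partial_x+\operatorname{wt}v+j)\,\partial_x^jY_P(v,x),$$
because the term of (6) containing $\partial_x^j$ lowers the degree in $T$ by $j$. Matrix coefficients of products and iterates on $\mathcal M$ are obtained from those on $P$ by applying powers of $\partial_{x_1}+\partial_{x_2}$, so duality holds. The remaining axioms are immediate. Hence $\mathcal M$ is a module with bound $B$.

### Step 4. Universality

Let $W$ have bound $B$. Take $w\in W_{[h]}$ and $w'\in W_{[h+\nu]}^*$, and put $s=\Re h-B$ and $\lambda(v)=\langle w',v(\nu)w\rangle$.

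By duality, $\lambda(Y^\sharp(a,z)b)$ has the expansion $\langle w',X(a,z)X(b,0)w\rangle$ at $+\infty$, and the expansion $\pm\langle w',X(b,0)X(a,z)w\rangle$ at $-\infty$. Because $W$ has bound $B$, this function lies in $\mathcal F^\mu_{s+\Re\nu,s}$ for $a\in V^\mu$. By (2) and (3), the map
$$P_s\to W,\qquad [v]_\nu\mapsto v(\nu)w\tag{7}$$
is well defined. Taking the coefficient of $e^{\mu z}$ at $+\infty$ shows that it commutes with $a(\mu)$.

Now define
$$\tilde f(T^k\otimes[v]_\nu\otimes w)=L_W(-1)^k\,v(\nu)f(w).$$
By (2), (5), (6) and the $L(-1)$-commutator formula, $\tilde f$ is a module map. It is unique because $\iota(M)$ generates $\mathcal M$. By [H1, Theorem 5.2], $\widehat M^{[g]}_B$ has the same universal property. This proves part 1.

### Step 5. The dichotomy

Suppose $\mathbf 1\notin O$. The space $O$ is $\mathbb C/\mathbb Z$-graded, and it contains $D^\sharp a=a\circ_1\mathbf 1$ for $a\in V^0$. Hence $\mathbf 1\notin O+D^\sharp V$. By (3), $O_{s,s}\subset O$. So $[\mathbf 1]_0\ne0$ in every $P_s(0)$, which gives the asserted injectivity.

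Suppose $\mathbf 1\in O$. An expression of $\mathbf 1$ as an element of $O$ involves finitely many cosets $\mu+\mathbb Z$. For these cosets, $\mu_\pm$ do not change when $r=s$ increases slightly from $0$. So there is $\epsilon>0$ with $\mathbf 1\in O_{s,s}$ for $0\le s\le\epsilon$.

If $W\ne0$, let $B$ be the infimum of the real parts of its weights. Choose $0\ne w\in W_{[h]}$ with $\Re h-B\le\epsilon$. Then (7) sends $0=[\mathbf 1]_0$ to $w$, a contradiction. ∎

## 4. Polynomial energy bounds

In §§4–6, $V$ and $g$ are as in Theorem B. Fix an integer $d\ge1$ such that $U=\bigoplus_{n\le d}V_n$ strongly generates $V$. Any larger $d$ also works.

Choose a homogeneous basis $a^1,\dots,a^p$ of $U$, of weights $\Delta_1,\dots,\Delta_p$, such that
$$ga^i=\zeta_ia^i+\sum_{j<i,\ \Delta_j=\Delta_i}c_{ij}a^j,\qquad|\zeta_i|=1 .$$
Let $|\cdot|$ be the $\ell^1$-norm on $U$ in this basis. The letter $C$ denotes constants that depend only on fixed data, and may change from line to line.

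**Lemma 1.** *We have $\dim V_m\le Ce^{C\sqrt m}$. Moreover, for each $E\ge2$ there are norms on the spaces $V_m$, $m\le E$, such that every mode $a^i_{(n)}$ between two of these spaces has norm at most $E^C$, and $g$ has norm at most $C$.*

The norms depend on $E$, but the constants do not.

*Proof.* We use the commutator formula
$$[a^i_{(m)},a^j_{(n)}]=\sum_{k\ge0}\binom mk\big(a^i_{(k)}a^j\big)_{(m+n-k)}.\tag{8}$$
Write each of the finitely many nonzero $a^i_{(k)}a^j$, $k\ge0$, as a fixed combination of monomials $a^{j_1}_{(-n_1)}\cdots a^{j_l}_{(-n_l)}\mathbf 1$ of the same weight. For these monomials,
$$\Delta_{j_1}+\dots+\Delta_{j_l}\le\Delta_i+\Delta_j-1 .$$
Let $\ell\ge1$ bound their lengths, and put $\eta=1/(2\ell p)$.

*Words.* A *letter* is a symbol $a^i_{(n)}$. Its *shift* is $\Delta_i-n-1$ and its *degree* is $\Delta_i+i\eta$. A *word* is an expression $w=y_1\cdots y_lu$, where the $y_k$ are letters and $u$ belongs to a fixed basis of $V_0$. It represents a vector of $V$.

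The degree of $w$ is the sum of the degrees of its letters. Its height $\operatorname{ht}w\ge0$ is the largest total shift of a terminal segment $y_k\cdots y_l$. A word with a terminal segment of negative total shift represents zero, and we discard all such words. A word is *standard* if all its letters have positive shift.

Expand the right side of (8) into normally ordered products. Each product has at most $\ell$ letters, and the letters with nonnegative mode index stand on the right. Its coefficient is a polynomial of bounded degree in the mode indices. Its degree is at most $\Delta_i+\Delta_j-\frac12$.

*Rewriting.* Write a nonstandard word as $w=w_0\,y\,y_1\cdots y_lu$, where $y$ is the rightmost letter of nonpositive shift. Then
$$w=\sum_{k=1}^l\pm\,w_0\,y_1\cdots[y,y_k]\cdots y_lu\ \pm\ w_0\,y_1\cdots y_l(yu).\tag{9}$$
Expand the commutators as above, and expand $yu\in V_0$ in the fixed basis. Every resulting word has degree at most $\deg w-\eta$.

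Every resulting word also has height at most $\operatorname{ht}w+\ell d$. Indeed, in a normally ordered product the letters with nonnegative index act first, and each has shift at most $d$. The remaining letters have nonnegative shift, and they end at a weight at most $\operatorname{ht}w$. All other terminal segments have total shift at most $\operatorname{ht}w$.

So the *size* $\operatorname{ht}w+(\ell d/\eta)\deg w$ does not increase under (9). A word of size at most $S$, where $S\ge2$, has at most $S$ letters, and its mode indices are bounded by $S+d+1$ in absolute value. Hence there is a constant $K$ with the following property.

> $(*)$ A nonstandard word $w$ of size at most $S$ equals a finite sum $\sum c_{w'}w'$, where each $w'$ has size at most $S$, $\deg w'\le\deg w-\eta$, and $\sum|c_{w'}|\le S^K$.

*Dimensions.* Words span $V$. By $(*)$, each word is a combination of standard words of no larger degree. By (8), permuting the letters of a standard word changes it, up to sign, by words whose degree is smaller by at least $\eta$. So the standard words whose letters are in a fixed order span $V$.

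There are at most $p$ letters of each shift. Hence $\dim V_m$ is at most $\dim V_0$ times the number of $p$-coloured partitions of $2m$. This is at most $Ce^{C\sqrt m}$.

*Norms.* A standard word of weight at most $E$ has at most $2E$ letters. Prefix one letter so that the weight stays in $[0,E]$. The result has size at most $S=C_1E$, for a constant $C_1\geq1$.

Enlarge $K$, independently of $E$, so that $S^K\ge2E\max_i\sum_j|c_{ij}|$. Put $\Lambda=S^{K/\eta}$, and define on $V_m$
$$\|v\|=\min\Big\{\sum|c_w|\Lambda^{\deg w}:\ v=\sum c_ww,\ \ w\text{ standard of weight }m\Big\}.$$
This is a norm, because the standard words of weight $m$ form a finite spanning set.

By $(*)$ and induction on the degree, every word of size at most $S$ and weight at most $E$ satisfies $\|w\|\le\Lambda^{\deg w}$. So each letter has operator norm at most $\Lambda^{d+1}\le E^C$.

Finally, $g$ replaces each letter by a multiple of modulus one of itself, plus letters of the same shift whose degree is smaller by at least $\eta$. For a standard word $w$ this gives
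$$\|gw\|\le C\Big(1+\frac1{2E}\Big)^{2E}\Lambda^{\deg w}.$$
Hence $\|g\|\le C$. ∎

## 5. Correlation functions on a long torus

We use Zhu's change of coordinates ([Z, §4.2]; see [DZ] for superalgebras). There is an operator $R=\exp\big(\sum_{n\ge1}r_nL(n)\big)$ on $V$, with $r_n\in\mathbb C$, such that
$$R\,Y(a,z)R^{-1}=Y(e^{zH}Ra,e^z-1).\tag{10}$$
It fixes $\mathbf 1$, preserves $U$, and commutes with $g$, $N$ and $\gamma$.

For real $t\ge2$, put $\kappa=\mathrm i/t$ and $q=e^{-2\pi/t}$, and fix a square root of $\kappa$. Define
$$X_t(a,z)=Y\big(e^{\kappa zH}R\kappa^Ha,\ e^{\kappa z}\big),$$
$$F_t(a_1,z_1;\dots;a_n,z_n)=\operatorname{tr}_V\,X_t(a_1,z_1)\cdots X_t(a_n,z_n)\,g\,q^H .$$
By (10) and associativity, the operator product expansion of $X_t(a,z)X_t(b,w)$ is $X_t(Y(a,z-w)b,w)$.

**Lemma 2.** *Let $a_j\in U$, and suppose that $y_j=\Im z_j$ satisfy $y_1<\dots<y_n<y_1+2\pi$. Let $\delta$ be the smallest of the gaps $s_1=2\pi+y_1-y_n$ and $s_j=y_j-y_{j-1}$, $j\ge2$. Then the series $F_t$ converges absolutely, and*
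$$|F_t|\le e^{Ct}\,(Cnt/\delta)^{Cn}\prod_j|a_j| .$$

*Proof.* Insert the projection onto $V_{m_j}$ to the left of the $j$-th operator, and sum over $(m_1,\dots,m_n)$. Put $m=\min m_j$ and $E=\sum m_j$.

Each term is the trace of a product of $n$ modes and $g$, multiplied by an exponential of modulus $\exp(-\sum s_jm_j/t)$. Since $\sum s_j=2\pi$, we have
$$\sum s_jm_j\ge\pi m+\delta E/2 .$$

The product of operators factors through $V_m$, so its rank is at most $\dim V_m$. We have $|R\kappa^Ha_j|\le C|a_j|$. So by Lemma 1, the eigenvalues of the product have modulus at most $(2+E)^{Cn}\prod|a_j|$. Also $\dim V_m\,e^{-\pi m/t}\le e^{Ct}$.

There are at most $(2E+1)^n$ tuples with sum $E$. Therefore
$$|F_t|\le e^{Ct}\prod_j|a_j|\sum_{E\in\frac12\mathbb N}(2+E)^{Cn}e^{-\delta E/2t}.$$
To finish, apply $x^ke^{-\beta x}\le(k/\beta)^k$ with $x=2+E$, $k=Cn+2$ and $\beta=\delta/2t\le\pi/2$, and use $\sum(2+E)^{-2}<\infty$. ∎

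Since $d$ can be enlarged, the series converges for all $a_j\in V$.

**Lemma 3.** *$F_t$ extends meromorphically to $\mathbb C^n$, with poles only where $z_i-z_j\in2\pi t\mathbb Z+2\pi\mathrm i\mathbb Z$ for some $i\neq j$. The extension is supersymmetric. The Laurent expansion of $F_t(\dots;a,z;b,w)$ in $z-w$ is $F_t(\dots;Y(a,z-w)b,w)$, and*
$$F_t(\dots;a,z+2\pi\mathrm i;\dots)=F_t(\dots;\gamma a,z;\dots).\tag{11}$$

*Proof.* Let $\Pi=\prod_{i<j}(e^{\kappa z_i}-e^{\kappa z_j})^k$ with $k$ large. Regard $\Pi F_t$ as a formal series in $q^{1/2}$ and the $e^{\pm\kappa z_j/2}$. By locality, it is independent of the order of the operators, up to the Koszul sign.

By Lemma 2, it converges absolutely on each of the $n!$ tubes given by the orderings of the $y_j$. A series of exponentials then converges absolutely and locally uniformly on the convex hull of these tubes, which is
$$\Omega=\{z:\ |y_i-y_j|<2\pi\text{ for all }i,j\}.$$
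This gives the continuation to $\Omega$ and supersymmetry.

The trace over a single $V_m$ is a finite sum of matrix coefficients, so it has the stated Laurent expansion. By locally uniform convergence, so does $F_t$.

We have $gq^HX_t(a,z)=X_t(ga,z+2\pi\mathrm i)gq^H$. So on the tube of Lemma 2, cyclicity of the trace gives
$$F_t(a_1,z_1;\dots;a_n,z_n)=F_t(a_2,z_2;\dots;a_n,z_n;ga_1,z_1+2\pi\mathrm i).$$
Both sides vanish unless the total parity is even. Moving the last insertion back to the front therefore produces the sign $(-1)^{2\operatorname{wt}a_1}$. This proves (11) when the point with smallest imaginary part is raised by $2\pi\mathrm i$.

If two generic points of $\Omega$ differ by an element of $2\pi\mathrm i\mathbb Z^n$, they are joined by a sequence of such moves and their inverses. The translates of $\Omega$ by $2\pi\mathrm i\mathbb Z^n$ cover $\mathbb C^n$. So (11) extends $F_t$ consistently to $\mathbb C^n$. ∎

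The next lemma removes the dependence on $\delta$. It uses subharmonic averaging, as in the Levinson–Sjöberg theorem.

**Lemma 4.** *Let $2\le n\le t$ and $a_j\in U$. Suppose that $|\Re z_j|\le2t$, that $0\le\Im z_j\le2\pi$, and that $|\Re(z_i-z_j)|\ge1$ for $i\ne j$. Then*
$$|F_t(a_1,z_1;\dots;a_n,z_n)|\le\exp(Ct+Cn^3\log t)\prod_j|a_j| .$$

*Proof.* We may assume $|a_j|=1$. Put
$$\varphi(\zeta)=F_t(a_1,z_1+\zeta;\ a_2,z_2+2\zeta;\ \dots;\ a_n,z_n+n\zeta).$$
For $|\zeta|\le1/(2n)$, the real parts of any two of these points differ by at least $\frac12$ and at most $4t+\frac12<2\pi t$. So $\varphi$ is holomorphic on this closed disc.

Apply (11) at most once in each variable, and reorder the insertions. Lemma 2 then gives
$$\log|\varphi(\zeta)|\le Ct+Cn\log t+Cn\sum_{i<j}\log^+\frac1{\delta_{ij}(\zeta)},$$
where $\delta_{ij}(\zeta)$ is the distance from $\Im(z_j-z_i+(j-i)\zeta)$ to $2\pi\mathbb Z$.

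On the circle $\zeta=e^{\mathrm i\theta}/(2n)$, this imaginary part has the form $c+A\sin\theta$ with $\frac1{2n}\le A\le\frac12$. The mean over $\theta$ of $\log^+(1/|c'+\sin\theta|)$ is bounded uniformly in $c'\in\mathbb R$. So the mean of $\log^+(1/\delta_{ij})$ is at most $C+\log2n$.

Since $\log|\varphi(0)|$ is at most the mean of $\log|\varphi|$ over the circle, the lemma follows. ∎

## 6. Proof of Theorem B

Conditions (a), (b) and (c) are equivalent by Theorem A.

### 6.1. (a) implies (d)

There are no negative weights, so $a_{(n)}b=0$ for $a,b\in V_0$ and $n\ge0$. Thus $V_0$ generates a commutative vertex algebra, that is, a commutative associative algebra with derivation $D$. A derivation of such an algebra kills idempotents. So $D\mathbf e=0$ for every idempotent $\mathbf e\in V_0$.

Let $W$ be a twisted module. Then $Y_W(\mathbf e,x)$ is a constant operator $\mathbf e_W$. Duality gives $\mathbf e_W\mathbf e'_W=(\mathbf e_{(-1)}\mathbf e')_W$, and equivariance gives $(g\mathbf e)_W=\mathbf e_W$.

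If $\mathbf e$ is primitive and $g\mathbf e\ne\mathbf e$, then $\mathbf e$ and $g\mathbf e$ are orthogonal. Hence
$$\mathbf e_W=\mathbf e_W^2=\mathbf e_W(g\mathbf e)_W=0 .$$
The primitive idempotents sum to $\mathbf 1$. So if $g$ fixes none of them, then $W=0$.

The same computation, applied to $(\mathbf 1,0)$ and $(0,\mathbf 1)$, proves the counterexample stated in §1.

### 6.2. (d) implies (c): a nonzero trace

Let $\mathbf e$ be a primitive idempotent fixed by $g$. Since $D\mathbf e=0$, the operator $\mathbf e_{(-1)}$ commutes with all vertex operators. So $(\mathbf 1-\mathbf e)_{(-1)}V$ is a $g$-stable ideal. The same observation shows that a simple $V$ has no idempotents other than $0$ and $\mathbf 1$, and hence satisfies (d).

The quotient by this ideal has a local algebra as its weight-zero space. Its ideals are graded, and every proper ideal meets weight zero inside the maximal ideal of that local algebra. So the quotient has a unique maximal ideal, which is $g$-stable.

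The resulting simple quotient satisfies the hypotheses of the theorem, and $O$ maps into its counterpart there. We may therefore assume that $V$ is simple.

For $v$ of integral weight put $o(v)=v_{(\operatorname{wt}v-1)}$, and extend linearly. The operators $o(v)|_{V_0}$ form an algebra [Z]. For $0\ne u\in V_0$, the vectors $v_{(n)}u$ span an ideal [LL, §4.5], which must be $V$. So this algebra acts irreducibly on $V_0$.

By Burnside's theorem, we can choose $v$ with $o(v)=g^{-1}$ on $V_0$. Put
$$Z(t)=\sum_m\operatorname{tr}_{V_m}\big(o(v)g\big)\,e^{-2\pi m/t}.$$
Enlarge $d$ so that $v\in U$. By Lemma 1, the coefficients are bounded by $Ce^{C\sqrt m}$. So $Z$ is holomorphic for $\Re t>0$, and
$$|Z(t)|\le Ce^{C|t|}\qquad\text{for }|\arg t|\le2\pi/5.\tag{12}$$
Moreover $Z(t)\to\dim V_0$ as $t\to0^+$, so $Z\not\equiv0$.

### 6.3. If $\mathbf 1\in O$, the trace decays superexponentially

Assume $\mathbf 1\in O$. Since the eigenvalues of $g$ have modulus one, $V^\mu\ne0$ only for real $\mu$.

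Write $\mathbf 1$ as a combination of the elements spanning $O$, and take the component in $V^0$. Substitute $x=e^z-1$ and apply $R^{-1}$, using (10). We obtain a finite sum
$$\mathbf 1=\sum_j\operatorname{Res}_z\,f_j(z)\,Y(e^{zN}a_j,z)b_j,\qquad f_j(z)=\frac{e^{(1-\mu_j)z}}{(e^z-1)^{k_j}} .$$
Here $a_j\in V^{\mu_j}$, $b_j\in V^{-\mu_j}$, $0\le\mu_j<1$ and $k_j\ge1$, with $k_j\ge2$ when $\mu_j=0$. Consequently there is $\epsilon>0$ such that
$$|f_j(z)|\le Ce^{-\epsilon|\Re z|}\qquad\text{for }|\Re z|\ge1.\tag{13}$$
Applying the automorphism $e^{wN}$ gives, for every $w\in\mathbb C$,
$$\mathbf 1=\sum_j\operatorname{Res}_{z=w}\,f_j(z-w)\,Y(e^{zN}a_j,z-w)\,e^{wN}b_j .\tag{14}$$
Enlarge $d$ once more so that all $a_j,b_j$ lie in $U$.

**One insertion.** Let $t\geq2$ be real and $1\le\rho<2t$. Let $\mathcal A$ be a list of insertions at points $z_k$ with distinct real parts satisfying $\rho<|\Re z_k|\le2t$. Put
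$$I_j(z,w)=f_j(z-w)\,F_t(\mathcal A;\ e^{zN}a_j,z;\ e^{wN}b_j,w).$$
We have $f_j(z+2\pi\mathrm i)=e^{-2\pi\mathrm i\mu_j}f_j(z)$, and $\gamma e^{2\pi\mathrm iN}=e^{2\pi\mathrm i\mu}$ on $V^\mu$. So by (11), $I_j$ is $2\pi\mathrm i$-periodic in each of $z$ and $w$. In the region $|\Re z|,|\Re w|\le\rho$, its only poles are at $z-w\in2\pi\mathrm i\mathbb Z$, because $4t<2\pi t$.

Since $X_t(\mathbf 1,w)=1$, formula (14) and Lemma 3 give
$$F_t(\mathcal A)=\sum_j\operatorname{Res}_{z=w}I_j(z,w)\qquad\text{for }\Re w=0 .$$
By the residue theorem on $\mathbb C/2\pi\mathrm i\mathbb Z$, each residue is the mean of $I_j$ over the circle $\Re z=\rho$ minus its mean over the circle $\Re z=-\rho$.

Now average over the circle $\Re w=0$. By Cauchy's theorem, we may move this circle to $\Re w=-\rho$ in the first term and to $\Re w=\rho$ in the second. In both terms $|\Re(z-w)|=2\rho$, so (13) gives
$$|F_t(\mathcal A)|\le Ce^{-2\epsilon\rho}\ \sup\big|F_t(\mathcal A;\ e^{zN}a_j,z;\ e^{wN}b_j,w)\big| .\tag{15}$$
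The supremum is over $j$ and over all $z,w$ with $\Re z=-\Re w=\pm\rho$ and imaginary parts in $[0,2\pi]$. The constant does not depend on $\mathcal A$, $\rho$ or $t$.

**Iteration.** We have $Z(t)=F_t(\kappa^{-H}R^{-1}v,\ 2t)$. Let $t$ be large and put $n=\lfloor t^{1/3}\rfloor$. Apply (15) successively with
$$\rho=2t-1,\ 2t-2,\ \dots,\ 2t-n .$$
All these values are at least $t$.

The resulting $2n+1$ points satisfy the hypotheses of Lemma 4. Each inserted vector lies in $U$ and has norm at most $t^C$, because $N$ is nilpotent on $U$. Therefore
$$\log|Z(t)|\le-2\epsilon nt+Ct+Cn^3\log t .$$
Since $n^3\le t$, we conclude that
$$|Z(t)|\le\exp(-\epsilon\,t^{4/3})\qquad\text{for all large real }t.\tag{16}$$

### 6.4. Conclusion

By (12), for a large constant $C'$ the function
$$G(u)=Z\big((u+1)^{4/5}\big)\exp\big(-C'(u+1)^{4/5}\big)$$
is holomorphic and bounded on $\Re u\ge0$. By (16), $|G(u)|\le\exp(-\epsilon u^{16/15})$ for large real $u$.

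Fix $A>0$. The function $G(u)e^{Au}$ has exponential type, and it is bounded on the imaginary axis and on the positive real axis. By the Phragmén–Lindelöf principle in the two quadrants, it is bounded on the half-plane. Its supremum is then at most its supremum on the imaginary axis, so
$$|G(u)|\le e^{-A\Re u}\sup|G| .$$
Letting $A\to\infty$ gives $G\equiv0$. Hence $Z\equiv0$, contradicting §6.2. Therefore $\mathbf 1\notin O$. ∎

## 7. The hypotheses of Theorem B

Finite-dimensionality of the weight spaces cannot be dropped. Take the $\beta\gamma$-system with fields $\beta$ of weight $1$ and $\xi$ of weight $0$, and invert $\xi$. This algebra is conformal, finitely strongly generated and has no negative weights. Its weight-zero space $\mathbb C[\xi^{\pm1}]$ has no nontrivial idempotents. For the involution $(\beta,\xi)\mapsto(-\beta,-\xi)$ we have $\mathbf 1=\xi\circ_0\xi^{-1}\in O$. By Theorem A, it has no nonzero lower-bounded twisted module.

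I do not know whether the other hypotheses can be removed for simple $V$: finite strong generation, the conformal vector, the absence of negative weights, and the condition on the eigenvalues of $g$. In all these cases, Theorem A reduces existence to the single condition $\mathbf 1\notin O$.
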